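\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\str}[1]{\mathcal{#1}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ct}[2]{\langle #1,#2\rangle}
\newcommand{\tv}[1]{[\![\,#1\,]\!]}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Symmetric Acyclic Amalgams of Elementary Size}
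\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Otto showed that every finite amalgamation pattern has finite realisations
that are fully symmetric and $N$-acyclic. The size estimate obtained from
his construction is a tower of exponentials whose height grows with the
pattern. We give an explicit construction of triply exponential size.
For fixed $N$ and templates of bounded size, our realisations are
exponential in a polynomial of the number of sites and links. This is
optimal up to the degree of the polynomial. The main tool is a finite
group that records how often, modulo~$2$, certain oriented trees occur in
a word. As applications we obtain $N$-acyclic hypergraph coverings of
elementary size, and a bound $2^{m^{O(1)}}$ in the Herwig--Lascar theorem
for $m$-element structures from any fixed class defined by forbidden
homomorphisms.
\end{abstract}

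\medskip\noindent
Mathematics subject classification: 05C65, 05E18, 20B25, 20F05, 03C13.

\tableofcontents

\section{Introduction}

An amalgamation pattern consists of finitely many finite relational
structures, its sites, and of partial isomorphisms between them, its
links. A realisation is a structure covered by copies of the sites in
which every copy has a neighbour for every applicable link, and in which
copies overlap only in ways that compositions of links account for.
Free amalgamation produces a tree-like realisation, which is usually
infinite. The main theorem of Otto~\cite[Theorem~4.2 and
Corollary~4.11]{OttoAS} provides finite realisations that keep all
symmetries of the pattern and are $N$-acyclic, i.e.\ tree-like on all sets
of at most $N$ elements. We ask how large such realisations have to be.
Our main result, Theorem~\ref{mainthm}, shows that a pattern with $n$
sites and links in total, each site having at most $k$ elements, has a
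fully symmetric $N$-acyclic realisation with at most
\[
2^{(c_k n)^{7N^k}}
\]
elements, where $c_k$ depends only on $k$ and is doubly exponential
in~$k^2$. The bound is triply exponential in all parameters together.
For fixed $k\geq 2$ and $N$ it reads $2^{n^{O(1)}}$, and
Proposition~\ref{symlower} gives a lower bound $2^{\Omega(\sqrt n)}$.
Both principal applications of~\cite{OttoAS} become quantitative.
Corollary~\ref{covercor} gives $N$-acyclic hypergraph coverings of
elementary size. Corollary~\ref{HLcor} gives solutions of size
$2^{m^{O(1)}}$ in the theorem of Herwig and Lascar~\cite{HL} on extending
the partial automorphisms of an $m$-element structure.

\medskip
The realisations in~\cite{OttoAS} are reduced products with the coset
acyclic groupoids of~\cite{OttoAG}. Those groupoids go back to the groups
in~\cite{OttoJACM}, and the method has been developed further by Auinger,
Bitterlich and Otto~\cite{ABO1,ABO2}. It proceeds by induction on the
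number of generators. Each round passes to a permutation group on a set
at least as large as the previous group, so the resulting estimate is a
tower of unbounded height. The related simplices of finite groups of
Januszkiewicz and \'Swi\k{a}tkowski~\cite{JS} are likewise built one
dimension at a time. Good bounds are known under weaker requirements.
B\'ar\'any, Gottlob and Otto~\cite{BGO} construct conformal, \emph{weakly}
$N$-acyclic hypergraph coverings of polynomial size for fixed $k$ and $N$.
There the covering may have short chordless cycles, since acyclicity is
required only after projection to the base, and symmetries need not lift.
We know of no earlier elementary bound for $N$-acyclic realisations or
coverings, even without symmetry. For the Herwig--Lascar theorem, the
construction of Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il~\cite{HKN}
iterates an exponential step a number of times that depends on the
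forbidden structures. Already for $K_r$-free graphs, the best earlier
bound known to us is doubly exponential, cf.~\cite{HO,BCHK}.

\medskip
On the algebraic side, we replace the induction by a single definition.
Two words represent the same group element if they contain each oriented
tree from an explicit finite list equally often modulo~$2$. Counting
subwords modulo a prime is a classical way to obtain finite
groups~\cite{Eilenberg}. Invariants indexed by trees, and their behaviour
under reversal of an arc, appear in the work of Sinha and
Walter~\cite{SW} and of Monroe and Sinha~\cite{MS}. The use of retractions
onto generated subgroups follows~\cite{JS,ABO1}. Our contribution is a
list of trees, none with more than $N^k$ nodes, that is closed under the
operations needed to exclude coset cycles. A second ingredient ensures
that the overlaps in the realisation are exactly the permitted ones. It
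uses a truncated Magnus expansion in the manner of Milnor~\cite{Milnor},
and plays the part that connectivity of contents plays in~\cite{ABO1}.
The proof of the main theorem uses none of the earlier existence results.

\medskip
Two matters remain open. In the parameter $k$ our upper bound is triply
exponential, while the lower bound of Proposition~\ref{acyclower} is
doubly exponential. Also, our reduced products use a group whose
generators are named copies of the links. We thus bound the realisations,
but not the $N$-acyclic groupoids over the given links through which they
are obtained in~\cite{OttoAS}.

\section{Amalgamation patterns and the size of realisations}

\paragraph*{Conventions.}
Structures are over a finite relational signature $\sigma$ with positive
arities, and substructures are induced. Partial maps are composed from
right to left, and an equality between them includes the equality of
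their domains. Words act on the right. We put $[k]=\{1,\dots,k\}$, take
logarithms to base~$2$, and write $\tv{\phi}\in\Ftwo$ for the truth value
of an assertion~$\phi$.

\subsection{Patterns and realisations}

The notions in this subsection are those of~\cite{OttoAS}.

\begin{definition}
An \emph{amalgamation pattern} $\HH$ consists of a finite directed
multigraph with vertex set $S$ (\emph{sites}), edge set $E$ (\emph{links})
and an involutive edge reversal $e\mapsto e^{-1}$, together with
disjoint, finite, non-empty structures $\str A_s$ for $s\in S$ and a
partial isomorphism $\rho_e$ from $\str A_s$ to $\str A_{s'}$ for every
link $e$ from $s$ to $s'$. We require $\rho_{e^{-1}}=\rho_e^{-1}$. The
\emph{size} of $\HH$ is $|S|+|E|$ and its \emph{width} is $\max_s|A_s|$.
\end{definition}

For a walk $w=e_1\cdots e_l$ let $\rho_w=\rho_{e_l}\cdots\rho_{e_1}$.
The empty walk at $s$ gives the identity on $A_s$.

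\begin{definition}\label{realdef}
A \emph{realisation} of $\HH$ is a structure $\str A$ with a non-empty set
$\Pi_s$ of \emph{charts} for each $s\in S$. The charts in $\Pi_s$ are
isomorphisms from substructures of $\str A$ onto $\str A_s$. Every element
of $\str A$, and every tuple in a relation of $\str A$, must lie in the
domain of some chart. Moreover:
\begin{itemize}
\item[(i)] for every $\pi\in\Pi_s$ and every link $e$ from $s$ to $s'$,
some $\pi'\in\Pi_{s'}$ satisfies $\pi'\pi^{-1}=\rho_e$;
\item[(ii)] if the domains of $\pi\in\Pi_s$ and $\pi'\in\Pi_{s'}$ meet,
then $\pi'\pi^{-1}=\rho_w$ for some walk $w$ from $s$ to $s'$.
\end{itemize}
\end{definition}

In~\cite{OttoAS} a chart is indexed by its domain and its site, whereas we
allow several charts to share these data. By~(ii) this can happen only if
some closed walk induces a non-trivial permutation of a whole site, and
in that case (i) forces it.

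\begin{definition}
A \emph{symmetry} $\tau$ of $\HH$ is an automorphism of the multigraph
with its edge reversal, together with isomorphisms
$\tau\colon\str A_s\to\str A_{\tau s}$ such that
$\tau\rho_e\tau^{-1}=\rho_{\tau e}$. A \emph{lift} of $\tau$ to a
realisation is an automorphism $\Phi$ of $\str A$ for which
$\pi\mapsto\tau\pi\Phi^{-1}$ permutes the charts. Lifts of the identity
are \emph{rigid symmetries}. The realisation is \emph{fully symmetric} if
every symmetry of $\HH$ has a lift and the rigid symmetries act
transitively on each $\Pi_s$.
\end{definition}

\begin{definition}
The \emph{Gaifman graph} of a hypergraph joins two distinct vertices if
they lie in a common hyperedge. The hypergraph is \emph{$N$-chordal} if
this graph has no chordless cycle of length $l$ with $4\leq l\leq N$. It
is \emph{conformal} if every clique lies in a hyperedge. It is
\emph{$N$-acyclic} if it is $N$-chordal and every clique of at most $N$
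vertices lies in a hyperedge. For a realisation, these terms refer to the
hypergraph of chart domains.
\end{definition}

\subsection{Lower bounds}

Symmetry and acyclicity each force realisations to be large. For symmetry
we use a theorem of Guralnick, Mar\'oti and Pyber~\cite[Theorem~1.4]{GMP}:
if $W_0$ is a transitive normal subgroup of a permutation group $W$ of
degree $a$, then the product of the orders of the non-abelian composition
factors of $W/W_0$ is at most $a^{\log a}$.

\begin{proposition}\label{symlower}
For $m\geq5$ there is a pattern of width $2$ and size $5m+1$ all of whose
fully symmetric realisations have at least $2^{\sqrt m}$ elements.
\end{proposition}

\begin{proof}
Take a one-element set $A_0$ and the sets $A_i=\{i\}\times\{0,1\}$ for
$i\in[m]$, without relations. The links are all maps $A_0\to A_i$ for
$i\in[m]$, and their inverses. Then $\Sym(m)$ acts by symmetries. In a
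finite fully symmetric realisation let $W\leq\Sym(A)$ consist of all
lifts of these symmetries. By condition~(ii), a two-element chart domain
belongs to just one site. Hence a lift determines the permutation it
lifts, and $W/W_0\simeq\Sym(m)$ for the group $W_0$ of rigid symmetries.
By condition~(i), every singleton is the domain of a chart onto $A_0$, so
$W_0$ is transitive on $A$. Therefore $2^m\leq m!/2\leq|A|^{\log|A|}$.
\end{proof}

The next bound is of the same kind as those for flag complexes without
induced squares in~\cite{CKV}.

\begin{proposition}\label{acyclower}
Let $k\geq2$, $N\geq4$ and $r=\lfloor N/2\rfloor$. There is a pattern of
width $k$ and size $k+1$ all of whose $N$-chordal realisations have more
than $r^{r^{k-2}}$ elements.
\end{proposition}

\begin{proof}
Take the single site $[k]$, with the identities on its $(k-1)$-element
subsets as links. The charts of a realisation combine to a colouring
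$A\to[k]$. Put $m_1=2$ and $m_j=\sum_{t=0}^r(m_{j-1}-1)^t$. We claim that
if $Y$ is a $(k-j)$-element subset of a hyperedge, then in each colour
missing from $Y$ there are at least $m_j$ elements $x$ for which
$Y\cup\{x\}$ lies in a hyperedge.

For $j=1$ this is condition~(i). For $j>1$ consider the subgraph of the
Gaifman graph induced on all such $x$ in two of the missing colours. It
is bipartite, and has minimum degree at least $m_{j-1}$ by induction. A
shortest cycle is chordless, so the girth is at least $2r+2$. Fix an
edge. The non-backtracking walks of length at most $r$ that start at one
of its ends and avoid it have distinct endpoints. For each $t\leq r$,
those of length $t$ reach at least $(m_{j-1}-1)^t$ vertices of either
colour. This proves the claim. Finally, $m_2-1=r$ and
$m_j-1\geq(m_{j-1}-1)^r$.
\end{proof}

\section{Towards small realisations: acyclic groups}\label{groupsec}

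Throughout this section we fix $N\geq2$ and the following data:
\begin{itemize}
\item[--] a finite non-empty alphabet $F$ whose letters act as
permutations on a finite non-empty set $V$;
\item[--] a family $\FF$ of subsets of $F$ that contains $F$ and is closed
under intersection, and in which every chain of non-empty members has at
most $k+1$ terms.
\end{itemize}
For $w\in F^*$ and $\alpha\in\FF$, the word $w_{|\alpha}$ results from $w$
by deleting the letters outside~$\alpha$. The \emph{rank} $\rk(X)\leq k$
of a non-empty set $X\subseteq F$ is the largest $j$ for which $\FF$ has a
chain $\emptyset\neq\alpha_0\subsetneq\dots\subsetneq\alpha_j$ ending in
the least member that contains $X$. For
$\emptyset\neq X\subseteq X'\subseteq F$ and $\alpha\in\FF$ we have
\begin{equation}\label{rankeq}
X\subseteq\alpha\ \text{ and }\ X'\not\subseteq\alpha
\quad\Longrightarrow\quad \rk(X)<\rk(X').
\end{equation}

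\subsection{Counting trees in words}

\begin{definition}
A \emph{test} is a triple $(v,\alpha,v')\in V\times\FF\times V$. A word
$u$ \emph{passes} it if $v\cdot u_{|\alpha}=v'$. A \emph{label} consists
of a letter $f$ and two tests. Position $t$ of a word $f_1\cdots f_l$
\emph{matches} this label if $f_t=f$ and $f_1\cdots f_{t-1}$ passes both
tests.

By a \emph{tree} we mean a finite non-empty tree with oriented edges
(\emph{arcs}) and labelled nodes, in which adjacent nodes carry different
letters. Its rank is the rank of its set of letters. It is
\emph{admissible} if every subtree $T'$ has at most $N^{\rk(T')}$ nodes.
\end{definition}

Subtrees are connected, and there is no distinguished root. Admissibility
passes to subtrees and depends neither on the tests nor on the
orientation. An admissible tree has at most $N^k$ nodes.

\begin{definition}
A \emph{placement} of a tree $T$ in a word $w$ is a map $p$, not
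necessarily injective, that sends each node to a position matching its
label, with $p(x)<p(y)$ for every arc $x\to y$. The \emph{count}
$\ct Tw\in\Ftwo$ is the number of placements modulo~$2$. The count of a
forest is the product of the counts of its components, and is $1$ for the
empty forest.
\end{definition}

We identify a label with a one-node tree, and a set of nodes with the
forest it induces. For $u\in F^*$ let $T^u$ result from $T$ by replacing
every test $(v,\alpha,v')$ with $(v\cdot u_{|\alpha},\alpha,v')$. For
$\beta\in\FF$ let $T_\beta$ result by replacing it with
$(v,\alpha\cap\beta,v')$. The map $T\mapsto T^u$ permutes the admissible
trees with a given number of nodes.

\begin{observation}\label{countobs}
Counts obey the following rules.
\begin{itemize}
\item[(a)] With $\phi$ ranging over the maps $T\to[l]$ that weakly
increase along arcs,
\[
\ct T{w_1\cdots w_l}=\sum_\phi\prod_{i=1}^l
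\ct{\phi^{-1}(i)^{\,w_1\cdots w_{i-1}}}{w_i}.
\]
\item[(b)] The count $\ct T{w_{|\beta}}$ equals $\ct{T_\beta}w$ if all
letters of $T$ are in $\beta$, and is $0$ otherwise.
\item[(c)] If reversing an arc of $T$ gives $T'$, and deleting it leaves
the components $T_1$ and $T_2$, then
$\ct Tw+\ct{T'}w=\ct{T_1}w\ct{T_2}w$.
\item[(d)] The counts of one-node trees in $w$ determine the action of
every $w_{|\alpha}$ on~$V$.
\end{itemize}
\end{observation}

\begin{proof}
For (a), sort the placements by the factor to which each node is sent.
Part~(b) is immediate. For (c), the ends of the arc carry different
letters, so they are placed at different positions, in one of two orders.
For (d), write $\theta_z=(v,\alpha,z)$ and follow the image of $v$ letter
by letter:
\[
\tv{v\cdot w_{|\alpha}=v'}=\tv{v=v'}+\sum_{f\in\alpha,\,z\in V}
\bigl(\tv{z\cdot f=v'}+\tv{z=v'}\bigr)\ct{(f,\theta_z,\theta_z)}w .
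\qedhere
\]
\end{proof}

\subsection{The group of tree counts}

Put $w\equiv w'$ if $\ct Tw=\ct T{w'}$ for all admissible trees $T$.

\begin{lemma}\label{grouplem}
The relation $\equiv$ is a congruence on $F^*$, and $G=F^*/{\equiv}$ is a
group with
\[
\log|G|\leq\bigl(8\,|F|\,|\FF|^2\,|V|^4\bigr)^{N^k}.
\]
The action on $V$ factors through $G$, and no letter is trivial in $G$.
For each $\beta\in\FF$ the map $w\mapsto w_{|\beta}$ induces an
endomorphism $r_\beta$ of $G$.
\end{lemma}

\begin{proof}
We use Observation~\ref{countobs}. By~(d), both the action of $u$ on $V$
and the map $T\mapsto T^u$ depend only on the class of $u$. So $\equiv$ is
a congruence by~(a), and $r_\beta$ is well defined by~(b).

There are $L=|F||\FF|^2|V|^4$ labels. With $j$ nodes there are at most
$4^{j-1}$ unlabelled trees, each with $2^{j-1}$ orientations. The number
of admissible trees is therefore at most
$\sum_{j=1}^{N^k}8^{j-1}L^j\leq(8L)^{N^k}$, which bounds $\log|G|$.

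Suppose that $uw\equiv uw'$, and that $w$ and $w'$ agree on all admissible
trees with fewer nodes than the admissible tree $T$. In the expansions of
$\ct T{uw}$ and $\ct T{uw'}$ by~(a), all terms with
$\phi^{-1}(1)\neq\emptyset$ agree. Hence so do the remaining terms,
$\ct{T^u}w=\ct{T^u}{w'}$. By induction $w\equiv w'$. Thus $G$ is a finite
left cancellative monoid, and so a group. Finally, for $\theta=(v,F,v)$
the label $(f,\theta,\theta)$ has count $1$ in the word $f$, while all
trees have count $0$ in the empty word.
\end{proof}

We write $\ct Tg$ for $g\in G$ and admissible $T$. For $\alpha\in\FF$ let
$G[\alpha]$ be the subgroup generated by $\alpha$. It is both the image
and the set of fixed points of $r_\alpha$. Since
$r_\alpha r_\beta=r_{\alpha\cap\beta}$, we have
\begin{equation}\label{meeteq}
G[\alpha]\cap G[\beta]=G[\alpha\cap\beta]=r_\alpha(G[\beta]).
\end{equation}
The following consequence of having retractions is known,
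cf.~\cite{OttoAG,ABO1}.

\begin{lemma}\label{hellylem}
Pairwise intersecting cosets $C_i=g_iG[\alpha_i]$, with $i\in[l]$ and
$\alpha_i\in\FF$, have a common element.
\end{lemma}

\begin{proof}
Let $l=3$. After a translation, $1\in C_1\cap C_2$. Choose
$g\in C_1\cap C_3$ and $h\in C_2\cap C_3$. Applying $r_{\alpha_1}$ to
$g^{-1}h\in G[\alpha_3]$ gives $g^{-1}r_{\alpha_1}(h)\in G[\alpha_3]$. So
$r_{\alpha_1}(h)$ lies in $C_3$, and by~(\ref{meeteq}) also in
$C_1\cap C_2$. For $l>3$ apply induction to the sets $C_i\cap C_l$ for
$i<l$. They are cosets of the same kind by~(\ref{meeteq}), and they
intersect pairwise by the case $l=3$.
\end{proof}

\subsection{Separating double cosets}

Through its tests, a tree with letters in $\beta$ may be sensitive to
letters outside~$\beta$. We first show that such a dependence is always
witnessed by one additional node. This is the reason for having two tests
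in a label.

\begin{lemma}\label{leaflem}
Let $T$ be admissible with all letters in $\beta\in\FF$, and suppose that
$\ct Tg\neq\ct T{r_\beta(g)}$. Then $\ct{T'}g=1$ for an admissible tree
$T'$ that arises from $T$ by altering tests and adding one node $x$, with
a letter outside $\beta$ and an arc from $x$ to a node of $T$.
\end{lemma}

\begin{proof}
Every such $T'$ is admissible. Indeed, adding $x$ to a subtree of $T$ of
rank $j$ raises the rank by~(\ref{rankeq}), and $N^j+1\leq N^{j+1}$.

Let $w$ represent $g$, so that $\ct Tw\neq\ct{T_\beta}w$. Pass from $T$ to
$T_\beta$ one test at a time. This gives trees $T_1,T_2$ with
$\ct{T_1}w\neq\ct{T_2}w$ that differ in just one test, at a node $y$. The
test is $(v,\alpha,v')$ in $T_1$ and $(v,\alpha',v')$ in $T_2$, where
$\alpha'=\alpha\cap\beta$. For $z\in V$ and $u\in F^*$ put
\[
\chi_z(u)=\tv{v\cdot u_{|\alpha}=z\cdot u_{|\alpha'}}.
\]
Appending a letter from $\alpha'$ to $u$ applies the same permutation to
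both sides of this equation. A letter outside $\alpha$ affects neither
side. So $\chi_z$ changes precisely at the positions that match a label in
\[
L_z=\bigl\{\bigl(f,(v,\alpha,p),(z,\alpha',q)\bigr):
f\in\alpha\setminus\beta,\ \tv{p\cdot f=q}\neq\tv{p=q}\bigr\},
\]
and no position matches two of these labels. Hence
$\chi_z(u)=\tv{z=v}+\sum_{\ell\in L_z}\ct\ell u$. Exactly one $z$
satisfies $z\cdot u_{|\alpha'}=v'$, and therefore
\begin{align*}
\tv{v\cdot u_{|\alpha}=v'}
&=\sum_z\tv{z\cdot u_{|\alpha'}=v'}\,\chi_z(u)\\
&=\tv{v\cdot u_{|\alpha'}=v'}
+\sum_z\sum_{\ell\in L_z}\tv{z\cdot u_{|\alpha'}=v'}\,\ct\ell u .
\end{align*}
Use this identity for the test in question when counting placements of
$T_1$, with $u$ the prefix of $w$ before the position of $y$. We obtain
\[
\ct{T_1}w=\ct{T_2}w+\sum_z\sum_{\ell\in L_z}\ct{T_{z,\ell}}w .
\]
Here $T_{z,\ell}$ has $(z,\alpha',v')$ in place of that test, and a new
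node $x$ with label $\ell$ and an arc $x\to y$. One of the $T_{z,\ell}$
must have count~$1$.
\end{proof}

\begin{definition}
For $\beta,\gamma\in\FF$, a \emph{$(\beta,\gamma)$-separator} is an
admissible tree with a directed path, possibly of length $0$, from a node
whose letter is outside $\beta$ to a node whose letter is outside
$\gamma$. We call such a path a \emph{spine}.
\end{definition}

\begin{lemma}\label{seplem}
If $h\notin G[\beta]G[\gamma]$, then $\ct Th=1$ for some
$(\beta,\gamma)$-separator $T$.
\end{lemma}

\begin{proof}
Let $M\subseteq G$ be the set on which all $(\beta,\gamma)$-separators
have count $0$. Expand $\ct T{uw}$ for a separator $T$ by
Observation~\ref{countobs}(a). If $u\in\beta^*$, a non-zero term has
$\phi=2$ on the first node of the spine, and hence on the whole spine.
One of its factors is then the count of a separator in $w$. Similarly, if
$w\in\gamma^*$, a non-zero term has $\phi=1$ on the whole spine, and one
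of its factors is the count of a separator in $u$. Thus
$G[\beta]\,M\,G[\gamma]\subseteq M$.

Suppose that $h\in M$. Put $h'=r_\beta(h)^{-1}h$ and
$g=h'\,r_\gamma(h')^{-1}$. Then $g\in M$ and $g\neq1$. As $r_\beta$ and
$r_\gamma$ are commuting idempotents, $r_\beta(g)=r_\gamma(g)=1$.

Some admissible tree has count $1$ in $g$. By Lemma~\ref{leaflem} for
$\gamma$, some such tree has a node $y$ with a letter outside $\gamma$.
Choose $T$ with these properties and with as few nodes as possible. For
any orientation of $T$, deleting an arc leaves a component that contains
$y$ and has count $0$ in $g$, by minimality. By
Observation~\ref{countobs}(c), all orientations of $T$ have the same count
in $g$. So we may assume that all arcs point towards $y$.

If $T$ has a letter outside $\beta$, it is a separator. Otherwise
Lemma~\ref{leaflem} for $\beta$ gives a separator with count $1$ in $g$,
whose spine leads from the new node to $y$. Both cases contradict
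$g\in M$.
\end{proof}

\subsection{Coset acyclicity}

We use Otto's notion of a coset cycle, restricted to generator sets in
$\FF$.

\begin{definition}
A \emph{coset cycle} of length $l\geq2$ is a family
$(g_i,\alpha_i)_{i\in\Z_l}$ in $G\times\FF$ such that, for all $i$,
\[
g_{i+1}\in g_iG[\alpha_i]\quad\text{and}\quad
g_iG[\alpha_i\cap\alpha_{i-1}]\cap
g_{i+1}G[\alpha_i\cap\alpha_{i+1}]=\emptyset .
\]
\end{definition}

\begin{theorem}\label{acycthm}
The group $G$ has no coset cycles of length $l\leq N$.
\end{theorem}

\begin{proof}
Given such a cycle, put $h_i=g_i^{-1}g_{i+1}\in G[\alpha_i]$, so that
$h_1\cdots h_l=1$. The disjointness condition says that
$h_i\notin G[\alpha_i\cap\alpha_{i-1}]G[\alpha_i\cap\alpha_{i+1}]$. As
$r_{\alpha_i}$ fixes $h_i$, it follows that
$h_i\notin G[\alpha_{i-1}]G[\alpha_{i+1}]$.

Represent $h_i$ by $w_i\in\alpha_i^*$. By Lemma~\ref{seplem} there is an
$(\alpha_{i-1},\alpha_{i+1})$-separator $T_i$ with $\ct{T_i}{w_i}=1$.
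Choose it with as few nodes as possible, and fix a spine from $x_i$ to
$y_i$. All letters of $T_i$ lie in $\alpha_i$, since $T_i$ has a placement
in $w_i$. Let $\hat T_i$ be the tree on the same nodes with
$(\hat T_i)^{w_1\cdots w_{i-1}}=T_i$. Form $T$ from disjoint copies of
$\hat T_1,\dots,\hat T_l$ by adding the arcs $y_i\to x_{i+1}$ for
$1\leq i<l$. The letter of $y_i$ is in $\alpha_i$ and that of $x_{i+1}$ is
not, so adjacent letters differ.

\medskip\noindent\emph{$T$ is admissible.}
We need only consider a subtree $T'$ that meets at least two of the
pieces. If it meets $\hat T_i$, it contains $y_{i-1}$ or $x_{i+1}$, and so
has a letter outside $\alpha_i$. By~(\ref{rankeq}), the subtree
$T'\cap\hat T_i$ has smaller rank than $T'$. Hence $T'$ has at most
$l\,N^{\rk(T')-1}\leq N^{\rk(T')}$ nodes.

\medskip\noindent\emph{$T$ has count $1$ in $w_1\cdots w_l$.}
Consider a map $\phi$ that contributes a non-zero term in
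Observation~\ref{countobs}(a). The letter of each node $x$ lies in
$\alpha_{\phi(x)}$. If $i<l$ and $\phi(x_i)\geq i$, then
$\phi(x_{i+1})\geq\phi(y_i)\geq i$, and $\phi(x_{i+1})\neq i$ because of
the letter of $x_{i+1}$. So $\phi(x_i)\geq i$ for all $i$. The same
argument from the other end gives $\phi(y_i)\leq i$ for all $i$.
Therefore $\phi=i$ on the $i$th spine.

The component of $\phi^{-1}(i)$ that contains this spine meets no other
spine, so it lies within $\hat T_i$. The corresponding subtree of $T_i$ is
an $(\alpha_{i-1},\alpha_{i+1})$-separator with count $1$ in $w_i$. By
minimality it is all of $T_i$. Thus $\phi=i$ on $\hat T_i$ for every $i$,
and this single map contributes $\prod_i\ct{T_i}{w_i}=1$.

\medskip
It follows that $h_1\cdots h_l\neq1$, a contradiction.
\end{proof}

The simplest case bounds the order of the acyclic groups studied
in~\cite{OttoJACM,OttoAG}.

\begin{corollary}
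For $m\geq1$ and $N\geq2$ there is a group $G$ generated by $m$
involutions, with $\log|G|\leq(8m)^{N^{m-1}}$, that has no coset cycles of
length at most $N$ with respect to arbitrary sets of generators.
\end{corollary}

\begin{proof}
Let $|F|=m$ and $|V|=1$, and let $\FF$ be the power set of $F$, so that
$k=m-1$. All tests are passed, so labels reduce to letters in the estimate
of Lemma~\ref{grouplem}. The only tree with a placement in $ff$ is the
single node $f$, which has two. Hence $ff\equiv1$.
\end{proof}

\section{Small realisations in reduced products}

Fix a pattern $\HH$ of size $n$ and width $k$. We assume
$E\neq\emptyset$, as otherwise the disjoint union of the sites has all the
properties we want.

\subsection{Frames}

The elements of our realisation will be cosets in a group from
Section~\ref{groupsec}. To choose the generators we first give names to
the elements of the sites. Condition~(ii) for realisations restricts the
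subsets along which two charts may overlap, and the names must respect
this restriction.

Call $C\subseteq A_s$ \emph{closed} if it is empty or equals
$\dom(\rho_w)$ for a walk $w$ from $s$. The set $A_s$ is closed.
Intersections of closed sets are closed, since
$\dom(\rho_w)\cap\dom(\rho_{w'})=\dom(\rho_{ww^{-1}w'})$. If
$C=\dom(\rho_w)\subseteq\dom(\rho_e)$, then
$\rho_e(C)=\dom(\rho_{e^{-1}w})$. So $\rho_e$ matches the closed subsets
of its domain with those of its image.

\begin{definition}
A \emph{frame} for $\HH$ consists of a finite set $B$ of \emph{names} and,
for each site $s$, a non-empty set $\Lambda_s$ of injections $A_s\to B$,
such that:
\begin{itemize}
\item[(F1)] for every $\lambda\in\Lambda_s$ and every link $e$ from $s$ to
$s'$, some $\lambda'\in\Lambda_{s'}$ satisfies
$\lambda'\rho_e\subseteq\lambda$;
\item[(F2)] if $\lambda\in\Lambda_s$, $\lambda'\in\Lambda_{s'}$ and
$C'\subseteq A_{s'}$ is closed, then $\lambda^{-1}(\lambda'(C'))$ is
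closed;
\item[(F3)] $\Lambda_s\tau^{-1}=\Lambda_{\tau s}$ for every symmetry
$\tau$ of $\HH$, and the group
\[
\Xi=\{\xi\in\Sym(B):\xi\Lambda_s=\Lambda_s\text{ for all }s\}
\]
is transitive on each $\Lambda_s$.
\end{itemize}
\end{definition}

The sets of all injections into $[k]$ satisfy (F1) and (F3), but in
general not (F2). We refine these names in a way that depends on $k$
alone.

\paragraph*{Shapes.}
A \emph{shape} is a family $\kappa$ of subsets of $[k]$ that contains
$\emptyset$ and $[k]$ and is closed under intersection. Let
$\cl_\kappa(X)$ be its least member containing $X$. A \emph{step} from
$\kappa$ to $\kappa'$ is a triple $\delta=(\kappa,D,\kappa')$ such that
$D\in\kappa\cap\kappa'$ and the two shapes have the same members
inside~$D$. Then $\cl_\kappa(X)=\cl_{\kappa'}(X)$ for all $X\subseteq D$.
Steps can be reversed, and any two shapes are joined by a step with
$D=\emptyset$.

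Take non-commuting variables $x_{D,X,j}$ for $D,X\subseteq[k]$ with
$X\not\subseteq D$ and $j\in[k]$. We call $D$ the \emph{index} of the
variable. A monomial with successive indices $D_1,\dots,D_l$ is
\emph{retained} if these indices are pairwise distinct and the sets
$[k]\setminus D_i$ have a system of distinct representatives. The other
monomials span an ideal of the free associative $\Ftwo$-algebra with unit.
Let $R$ be the quotient. The retained monomials form a basis of $R$ and
have length at most $k$, so
\[
\dim R\leq(k4^k+1)^k\leq d:=8^{k^2}.
\]
For $i\in[k]$ let $R_i$ be the unital subalgebra generated by the
variables whose index contains $i$. Its group of units is
$R_i^\times=R_i\cap R^\times$, since $R$ is finite.

For a step $\delta=(\kappa,D,\kappa')$ let $x_\delta$ be the sum of the
$x_{D,X,j}$ over all $(X,j)$ for which $j$ lies in exactly one of
$\cl_\kappa(X)$ and $\cl_{\kappa'}(X)$. For a walk
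$w=\delta_1\cdots\delta_l$ of steps put
\[
\mu(w)=(1+x_{\delta_1})\cdots(1+x_{\delta_l}),\qquad
Z(w)=\{i\in[k]:\mu(w)\in R_i\}.
\]
We have $x_\delta^2=0$, and a step and its reverse have the same
$x_\delta$. So $\mu(w^{-1})=\mu(w)^{-1}$. The set $Z(w)$ is the
intersection of the indices of the variables that appear in $\mu(w)$, or
$[k]$ if none appears.

\begin{lemma}\label{shapelem}
Let $w$ be a walk from $\kappa$ to $\kappa'$ and let $Z=Z(w)$. Then
$\kappa$ and $\kappa'$ have the same members inside $Z$, and $Z$ is one of
them.
\end{lemma}

\begin{proof}
Let the steps of $w$ be $\delta_t=(\kappa_{t-1},D_t,\kappa_t)$. An
\emph{occurrence} of a monomial $y_1\cdots y_l$ is a sequence
$t_1<\dots<t_l$ such that each $y_i$ is a summand of $x_{\delta_{t_i}}$.
The coefficient of a retained monomial in $\mu(w)$ is the parity of its
number of occurrences.

Fix $X\subseteq Z$ and $j\in[k]$, and let $Y$ be the set of variables
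$x_{D,X,j}$ with this $X$ and $j$. Their indices do not contain $Z$, so no
variable from $Y$ appears in $\mu(w)$. Call $t$ a \emph{switch} if $j$
lies in exactly one of $\cl_{\kappa_{t-1}}(X)$ and $\cl_{\kappa_t}(X)$.
Then $x_{\delta_t}$ has exactly one summand in $Y$ if $t$ is a switch, and
none otherwise. The monomials of length one from $Y$ are retained and have
coefficient $0$, so the number of switches is even. As $j$ was arbitrary,
$\cl_\kappa(X)=\cl_{\kappa'}(X)$. This proves the first assertion.

Suppose that $Z\notin\kappa$. Take $X=Z$ and
$j\in\cl_\kappa(Z)\setminus Z$ above. Since $j\notin Z$, some retained
monomial $y=y_1\cdots y_l$ with coefficient $1$ has a variable $y_i$ whose
index omits $j$. All indices in $y$ contain $Z$. Consider an occurrence
$t_1<\dots<t_l$ of $y$. None of $t_1,\dots,t_l$ is a switch. Moreover
$Z\subseteq D_{t_i}\in\kappa_{t_i-1}$ and $j\notin D_{t_i}$, so
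$j\notin\cl_{\kappa_{t_i-1}}(Z)$. Hence there is an odd number of switches
before $t_i$.

The number of pairs consisting of an occurrence of $y$ and a switch before
its $i$th entry is therefore odd. These pairs correspond bijectively to
the occurrences of the monomials obtained from $y$ by inserting one
variable from $Y$ somewhere before $y_i$. All these monomials are
retained. Indeed, the inserted index omits an element of $Z$. This element
distinguishes it from the other indices and serves as a new
representative. So one of these monomials has coefficient $1$ in $\mu(w)$,
although no variable from $Y$ appears there.
\end{proof}

\begin{proposition}\label{frameprop}
$\HH$ has a frame with $|\Lambda_s|\leq4^d$ for all $s$.
\end{proposition}

\begin{proof}
Let $B=\{(i,rR_i^\times):i\in[k],\ r\in R^\times\}$, and let $\kappa_*$ be
the power set of $[k]$. For an injection $\nu\colon A_s\to[k]$ let
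$\kappa_\nu$ be the shape consisting of $[k]$ and the $\nu$-images of the
closed sets. Its members inside $\im(\nu)$ are exactly these images. Let
$\Lambda_s$ consist of the maps
\[
\lambda_{\nu,w}\colon a\longmapsto
\bigl(\nu(a),\,\mu(w)R_{\nu(a)}^\times\bigr)
\]
for all such $\nu$ and all walks $w$ from $\kappa_*$ to $\kappa_\nu$. Then
$1\leq|\Lambda_s|\leq k!\,2^d\leq4^d$.

For (F1), given $\lambda_{\nu,w}$ and $e$, choose an injection
$\nu'\colon A_{s'}\to[k]$ with $\nu'\rho_e\subseteq\nu$, and put
$D=\nu(\dom(\rho_e))$. Since $\rho_e$ matches closed sets,
$\delta=(\kappa_\nu,D,\kappa_{\nu'})$ is a step. We have
$1+x_\delta\in R_i^\times$ for $i\in D$, so $\lambda_{\nu',w\delta}$ is as
required.

For (F2), let $\lambda=\lambda_{\nu,w}$, $\lambda'=\lambda_{\nu',w'}$ and
$Z=Z(w^{-1}w')$. Then $\lambda(a)=\lambda'(a')$ if and only if
$\nu(a)=\nu'(a')\in Z$. So
$\lambda^{-1}(\lambda'(C'))=\nu^{-1}(Z\cap\nu'(C'))$. By
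Lemma~\ref{shapelem}, the set $Z\cap\nu'(C')$ belongs to $\kappa_{\nu'}$
and hence to $\kappa_\nu$. Its intersection with $\im(\nu)$ also belongs
to $\kappa_\nu$, so its preimage is closed.

For (F3), a symmetry $\tau$ preserves closed sets. So
$\kappa_{\nu\tau^{-1}}=\kappa_\nu$ and
$\lambda_{\nu,w}\tau^{-1}=\lambda_{\nu\tau^{-1},w}$. A permutation $\xi$
of $[k]$ acts on shapes, steps, variables and names. It fixes $\kappa_*$
and takes $\lambda_{\nu,w}$ to $\lambda_{\xi\nu,\xi w}$. For a closed walk
$z$ at $\kappa_*$, left multiplication by $\mu(z)$ permutes $B$ and takes
$\lambda_{\nu,w}$ to $\lambda_{\nu,zw}$. Both kinds of permutation lie in
$\Xi$. To pass from $\lambda_{\nu,w}$ to $\lambda_{\nu',w'}$ within
$\Lambda_s$, first use $\xi$ with $\xi\nu=\nu'$ and then
$z=w'(\xi w)^{-1}$.
\end{proof}

\subsection{The reduced product}

Fix a frame as in Proposition~\ref{frameprop}, and let $V$ be the disjoint
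union of the $\Lambda_s$. The alphabet $F$ consists of the triples
$f=(\lambda,e,\lambda')$ in which $e$ is a link from $s$ to $s'$,
$\lambda\in\Lambda_s$, $\lambda'\in\Lambda_{s'}$ and
$\lambda'\rho_e\subseteq\lambda$. This letter acts on $V$ by exchanging
$\lambda$ and $\lambda'$ and fixing everything else. It carries the set of
names
\[
D(f)=\lambda(\dom(\rho_e))=\lambda'(\im(\rho_e)).
\]
Let $\FF$ consist of the sets $F_X=\{f:X\subseteq D(f)\}$ for
$X\subseteq B$. Then $F_\emptyset=F$ and $F_X\cap F_Y=F_{X\cup Y}$. A
non-empty $\alpha\in\FF$ equals $F_X$ for $X=\bigcap_{f\in\alpha}D(f)$.
This set has at most $k$ elements and shrinks as $\alpha$ grows. So chains
of non-empty members have at most $k+1$ terms, and $|\FF|\leq2^k|F|+1$.

Let $G$ be the group of Section~\ref{groupsec} for these data, and write
$G_b=G[F_{\{b\}}]$. A generator of $G_b$ moves only maps that have $b$ in
their image. Hence the set of all $\lambda\in V$ with $b\in\im(\lambda)$
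is invariant under $G_b$.

\begin{definition}
The \emph{reduced product} $\str A$ has the universe
\[
A=\{(v,b,gG_b):v\in V,\ g\in G,\ b\in\im(v\cdot g)\}.
\]
For $v\in V$ and $g\in G$ with $v\cdot g=\lambda\in\Lambda_s$ define the
injection
\[
\eps_{v,g}\colon A_s\to A,\qquad
a\longmapsto(v,\lambda(a),gG_{\lambda(a)}).
\]
The relations of $\str A$ consist of the images under these maps of the
tuples in the relations of the sites. The charts are the inverses of the
$\eps_{v,g}$.
\end{definition}

By the invariance just noted, every element $(v,b,C)$ of $A$ satisfies
\begin{equation}\label{inceq}
(v,b,C)\in\im(\eps_{v',g})\quad\Longleftrightarrow\quad
v'=v\ \text{ and }\ g\in C.
\end{equation}

\begin{lemma}\label{reallem}
The reduced product is a realisation of $\HH$.
\end{lemma}

\begin{proof}
For $h\in G$ put $K(h)=\{b\in B:h\in G_b\}$. Let
$\lambda=v\cdot g\in\Lambda_s$ and $\lambda'=v\cdot gh\in\Lambda_{s'}$.
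By~(\ref{inceq}), the change of charts $\psi=\eps_{v,gh}^{-1}\eps_{v,g}$
has domain $C=\lambda^{-1}(K(h))$, and it agrees there with
$(\lambda')^{-1}\lambda$.

For condition~(i), let $e$ be a link from $s$. By (F1) there is a letter
$f=(\lambda,e,\lambda')$, and we take $h=f$. If $b\notin D(f)$, the
retraction onto $G_b$ sends $f$ to $1\neq f$, so $f\notin G_b$. Thus
$K(f)=D(f)$ and $\psi=\rho_e$.

For condition~(ii), let $h$ be arbitrary with $C\neq\emptyset$, and put
$K=K(h)$. By~(\ref{meeteq}), $h$ is represented by a word $f_1\cdots f_l$
over $F_K$. A name in all the $D(f_t)$ lies in $K$, so
$K=\bigcap_tD(f_t)$, where the empty intersection is $B$. By (F2), the set
$C=\bigcap_t\lambda^{-1}(D(f_t))$ is closed. Choose a walk $u$ from $s$
with $C=\dom(\rho_u)$.

Put $\lambda_t=\lambda\cdot f_1\cdots f_t$. Whenever
$\lambda_t\neq\lambda_{t-1}$, the letter $f_t$ has the form
$(\lambda_{t-1},e,\lambda_t)$ or $(\lambda_t,e^{-1},\lambda_{t-1})$. In
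both cases $\rho_e$ maps $\lambda_{t-1}^{-1}(b)$ to $\lambda_t^{-1}(b)$
for all $b\in K$. These links $e$ form a walk $w$ from $s$ to $s'$ with
$\psi\subseteq\rho_w$. Therefore $\psi=\rho_{uu^{-1}w}$.

In particular, all changes of charts are partial isomorphisms. A tuple in
the image of $\eps_{v,g}$ that is put into a relation by another chart is
thus put there by $\eps_{v,g}$ as well. So every $\eps_{v,g}$ is an
embedding.
\end{proof}

\subsection{Acyclicity, symmetry and size}

The passage from coset cycles to chordless cycles follows
\cite[Lemma~4.10]{OttoAS}.

\begin{lemma}\label{chordlem}
The reduced product is conformal and $N$-chordal.
\end{lemma}

\begin{proof}
By~(\ref{inceq}), a family of elements lies in a chart domain if and only
if their first entries agree and their cosets have a common element. So
conformality follows from Lemma~\ref{hellylem}.

Let $(v,b_i,C_i)_{i\in\Z_l}$ be a chordless cycle with $4\leq l\leq N$.
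Choose $g_i\in C_{i-1}\cap C_i$ and put $\alpha_i=F_{\{b_i\}}$. Then
$g_{i+1}\in C_i=g_iG[\alpha_i]$. The cosets
$g_iG[\alpha_i\cap\alpha_{i-1}]$ and $g_{i+1}G[\alpha_i\cap\alpha_{i+1}]$
lie in $C_{i-1}$ and $C_{i+1}$, respectively, which are disjoint because
there is no chord. This contradicts Theorem~\ref{acycthm}.
\end{proof}

\begin{lemma}\label{symlem}
The reduced product is fully symmetric.
\end{lemma}

\begin{proof}
For $h\in G$, the permutation $(v,b,C)\mapsto(v\cdot h^{-1},b,hC)$ of $A$
takes $\eps_{v,g}$ to $\eps_{v\cdot h^{-1},hg}$. So it is a rigid
symmetry. With $h=g^{-1}$ we see that every $\eps_{v,g}$ lies in the orbit
of some $\eps_{\lambda,1}$.

Now let $\tau$ be a symmetry of $\HH$ and let $\xi\in\Xi$. For
$\lambda\in V$ put $\bar\lambda=\xi\lambda\tau^{-1}$. For
$f=(\lambda,e,\lambda')$ put $\bar f=(\bar\lambda,\tau e,\bar\lambda')$.
These are permutations of $V$ and $F$ that respect the action. They also
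preserve $\FF$, since $D(\bar f)=\xi D(f)$. Hence they permute the
admissible trees compatibly with counts, and induce an automorphism
$g\mapsto\bar g$ of $G$ that takes $G_b$ to $G_{\xi b}$. The permutation
$\Phi(v,b,C)=(\bar v,\xi b,\bar C)$ of $A$ satisfies
$\Phi\,\eps_{v,g}=\eps_{\bar v,\bar g}\,\tau$, so it lifts $\tau$.

If $\tau$ is the identity, then $\Phi$ is rigid and takes
$\eps_{\lambda,1}$ to $\eps_{\xi\lambda,1}$. Transitivity on the charts of
each site now follows from (F3).
\end{proof}

\begin{theorem}\label{mainthm}
Let $N\geq2$. Every amalgamation pattern of size $n$ and width $k$ has a
fully symmetric realisation $\str A$ that is conformal and $N$-chordal,
hence $N$-acyclic, and satisfies
\[
\log|A|\leq(c_kn)^{7N^k},\qquad\text{where }c_k=8^{8^{k^2}}.
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{reallem}, \ref{chordlem} and~\ref{symlem}, only the size of
the reduced product remains to be checked. Recall that $d=8^{k^2}$, so
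$c_k=2^{3d}$ and $2k+6\leq d$. With $q=4^d$ we have $|V|\leq nq$,
$|F|\leq nq^2$ and $|\FF|\leq2^{k+1}nq^2$. Hence
\[
8\,|F|\,|\FF|^2\,|V|^4\leq2^{2k+5}\,2^{20d}\,n^7\leq\tfrac12(c_kn)^7 .
\]
By Lemma~\ref{grouplem}, $\log|G|\leq\frac12(c_kn)^{7N^k}$. Also
$\log(k|V|)\leq knq\leq\frac12(c_kn)^7$. The bound follows from
$|A|\leq k\,|V|\,|G|$.
\end{proof}

Together with Proposition~\ref{symlower} this determines the type of
growth for bounded width.

\begin{corollary}
Fix $k,N\geq2$. Over all patterns of size at most $n$ and width at most
$k$, the worst-case size of a smallest fully symmetric $N$-acyclic
realisation is $2^{n^{\Theta(1)}}$.
\end{corollary}

\section{Two applications}

\subsection{Small hypergraph coverings}

A \emph{covering} of a hypergraph $(X,S)$ by a hypergraph $(A,U)$ is a map
$p\colon A\to X$ that sends each hyperedge bijectively onto a hyperedge,
maps $U$ onto $S$, and lifts overlaps: if $p(u)=s$ and $s$ meets $s'\in S$,
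then some $u'\in U$ has $p(u')=s'$ and $p(u\cap u')=s\cap s'$. It is
\emph{fully symmetric} if every automorphism of $(X,S)$ lifts, and the
lifts of the identity are transitive on the hyperedges above each
$s\in S$. As in~\cite{OttoAS}, hyperedges are non-empty and cover the
vertex set. The following makes \cite[Corollary~5.4]{OttoAS} quantitative,
by the reduction used there.

\begin{corollary}\label{covercor}
For $N\geq2$, every hypergraph with $m$ hyperedges of size at most $k$ has
a fully symmetric covering by a conformal, $N$-chordal hypergraph $(A,U)$
with $\log|A|\leq(c_km^2)^{7N^k}$.
\end{corollary}

\begin{proof}
Take disjoint copies of the hyperedges as sites. For each ordered pair of
distinct intersecting hyperedges take a link that identifies the two
copies of their intersection. This pattern has size at most $m^2$, and
automorphisms of the hypergraph induce symmetries of it. Apply
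Theorem~\ref{mainthm}. Every $\rho_w$ preserves the underlying vertices,
so by condition~(ii) the charts combine to a map $p\colon A\to X$.
Condition~(i) lifts the overlaps, and full symmetry carries over from the
realisation.
\end{proof}

\subsection{Small extensions for partial automorphisms}

Let $P$ be a set of partial automorphisms of a finite structure
$\str A_0$. A \emph{solution} for $(\str A_0,P)$ is a finite or infinite
extension of $\str A_0$ in which every $p\in P$ extends to an
automorphism. In \cite[Theorem~5.10]{OttoAS} solutions are obtained as
fully symmetric realisations of the pattern with the single site
$\str A_0$ and links from $P$. Theorem~\ref{mainthm} thus gives
$N$-acyclic solutions of triply exponential size. To exclude forbidden
homomorphisms we can do better, by using a pattern of bounded width.

\begin{theorem}\label{eppathm}
Let $N\geq3$ be at least the largest arity in $\sigma$. There is a
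constant $C_N$ such that every $(\str A_0,P)$ with $|A_0|=m\geq1$ has a
solution $\str A$ with
\[
\log|A|\leq C_N\,m^{15N^{N+1}}
\]
in which every substructure of at most $N$ elements maps homomorphically
into every solution for $(\str A_0,P)$.
\end{theorem}

\begin{proof}
We may assume that $P$ is closed under inverses. Put $k=\min(N,m)$. As
sites take (disjoint copies of) the $k$-element substructures of
$\str A_0$. As links from $s$ to $s'$ take all partial maps from $s$ to
$s'$ that are restrictions of members of $P$. This pattern has size at
most $2(N+1)^Nm^{2N}$. Let $\str D$ be its realisation from
Theorem~\ref{mainthm}.

\medskip\noindent\emph{The structure.}
Below, $K$ ranges over the $k$-element subsets of $[m]$. Consider a
bijection $\nu\colon[m]\to A_0$ together with a chart $\pi_K$ of $\str D$
onto the site $\nu(K)$ for every $K$. These data define an injection
$\eps$ on $A_0$ by
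\[
\eps(\nu(i))=\bigl(i,(\pi_K^{-1}(\nu(i)))_{K\ni i}\bigr).
\]
Let $\str A$ be the union of the images of $\str A_0$, with its relations,
under all such $\eps$. Then $|A|\leq m|D|^{m^N}$. This gives the stated
bound, since $N+14N^{N+1}\leq15N^{N+1}$.

On the substructure of elements with first entry in $K$, taking the
$K$-component is a homomorphism $\mathrm{pr}_K$ into $\str D$. On $\nu(K)$
we have $\mathrm{pr}_K\,\eps=\pi_K^{-1}$, which is an embedding. Every
tuple over $A_0$ of length at most $N$ lies in some $\nu(K)$. So each
$\eps$ is an embedding.

\medskip\noindent\emph{Extending the members of $P$.}
A permutation of $[m]$ acts on $\str A$ by re-indexing. A family of rigid
symmetries of $\str D$, one for each $K$, acts componentwise. These maps
permute the embeddings $\eps$, so they are automorphisms. By full symmetry
of $\str D$, they generate a group that is transitive on the embeddings.

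Fix one $\eps$, with data $\nu$ and $(\pi_K)$, as the distinguished copy
of $\str A_0$. Extend $p\in P$ to a permutation $\hat p$ of the set $A_0$
and put $\nu'=\hat p\nu$. For each $K$ the restriction of $p$ to $\nu(K)$
is a link from $\nu(K)$ to $\nu'(K)$. By condition~(i) it equals
$\pi'_K\pi_K^{-1}$ for some chart $\pi'_K$. The resulting embedding
$\eps'$ satisfies $\eps'(p(a))=\eps(a)$ for $a\in\dom(p)$. An automorphism
$\Phi$ with $\Phi\eps'=\eps$ therefore sends $\eps(a)$ to $\eps(p(a))$, as
required.

\medskip\noindent\emph{Homomorphisms.}
A set of at most $N$ elements of $\str A$ lies in the domain of some
$\mathrm{pr}_K$. So it suffices to map the substructure of $\str D$ on a
set $Y$ of at most $N$ elements into an arbitrary solution
$\str C\supseteq\str A_0$. We argue as in
\cite[Proposition~4.14]{OttoAS}. The traces of the chart domains on $Y$
form a conformal hypergraph without chordless cycles of length greater
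than~$3$. By~\cite{BFMY}, the maximal hyperedges of such a hypergraph can
be listed as $Y_1,\dots,Y_l$ so that for every $j>1$ there is $j'<j$ with
$Y_j\cap(Y_1\cup\dots\cup Y_{j-1})\subseteq Y_{j'}$.

Choose a chart $\pi_j$ whose domain contains $Y_j$, and view it as a map
into $A_0$. By condition~(ii), $\pi_{j'}\pi_j^{-1}$ is a restriction of a
(possibly empty) composition of members of $P$. So it extends to an
automorphism $\eta_j$ of $\str C$. Put $\psi_1=\mathrm{id}$ and
$\psi_j=\psi_{j'}\eta_j$. Then $\psi_j\pi_j$ agrees with
$\psi_{j'}\pi_{j'}$ on $Y_j\cap Y_{j'}$. By induction on $j$, the
restrictions of the $\psi_j\pi_j$ to the $Y_j$ combine to a map $Y\to C$.
It is a homomorphism because every tuple from $Y$ in a relation of
$\str D$ lies in some $Y_j$.
\end{proof}

\begin{corollary}\label{HLcor}
Let $\mathfrak C$ be the class of structures that admit no homomorphism
from any member of a fixed finite set of finite structures. There is a
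constant $c$ such that every $(\str A_0,P)$ with $|A_0|=m\geq2$ that has a
finite or infinite solution in $\mathfrak C$ has one with at most
$2^{m^c}$ elements.
\end{corollary}

\begin{proof}
Choose $N$ in Theorem~\ref{eppathm} so that it also bounds the sizes of
the forbidden structures. The image of a homomorphism from one of them
into $\str A$ would map on into the given solution in $\mathfrak C$, which
is impossible.
\end{proof}

For instance, fix $r\geq3$. Every finite $K_r$-free graph embeds into the
countable homogeneous $K_r$-free graph, which is a solution for all its
partial automorphisms. The solution of Theorem~\ref{eppathm} is a union of
copies of the given graph, and so is itself a graph. Hence every
$K_r$-free graph on $m$ vertices has a $K_r$-free solution with
$2^{m^{O(1)}}$ vertices. Conversely, some star with added isolated
vertices needs $\Omega(2^m/\sqrt m)$ vertices in every
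solution~\cite[proof of Theorem~1.1]{BCHK}. So this bound, too, is optimal
up to the degree of the polynomial in the exponent.

\begin{thebibliography}{99}

\bibitem{ABO1}
K.~Auinger, J.~Bitterlich and M.~Otto.
Finite approximation of free groups I: the $F$-inverse cover problem.
arXiv:2208.03273.

\bibitem{ABO2}
K.~Auinger, J.~Bitterlich and M.~Otto.
Finite approximation of free groups II: the theorems of Ash,
Herwig--Lascar and Ribes--Zalesskii -- revisited and strengthened.
arXiv:2507.11685.

\bibitem{BGO}
V.~B\'ar\'any, G.~Gottlob and M.~Otto.
Querying the guarded fragment.
\emph{Logical Methods in Computer Science}, 10(2:3), 2014.

\bibitem{BFMY}
C.~Beeri, R.~Fagin, D.~Maier and M.~Yannakakis.
On the desirability of acyclic database schemes.
\emph{Journal of the ACM}, 30:479--513, 1983.

\bibitem{BCHK}
D.~Bradley-Williams, P.~J. Cameron, J.~Hubi\v{c}ka and M.~Kone\v{c}n\'y.
EPPA numbers of graphs.
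\emph{Journal of Combinatorial Theory, Series B}, 170:203--224, 2025.

\bibitem{CKV}
A.~Constantinescu, T.~Kahle and M.~Varbaro.
Linear syzygies, hyperbolic Coxeter groups and regularity.
\emph{Compositio Mathematica}, 155:1076--1097, 2019.

\bibitem{Eilenberg}
S.~Eilenberg.
\emph{Automata, Languages, and Machines}, volume~B.
Academic Press, 1976.

\bibitem{GMP}
R.~M. Guralnick, A.~Mar\'oti and L.~Pyber.
Normalizers of primitive permutation groups.
\emph{Advances in Mathematics}, 310:1017--1063, 2017.
arXiv:1603.00187.

\bibitem{HL}
B.~Herwig and D.~Lascar.
Extending partial automorphisms and the profinite topology on free groups.
\emph{Transactions of the AMS}, 352:1985--2021, 2000.

\bibitem{HO}
I.~Hodkinson and M.~Otto.
Finite conformal hypergraph covers and Gaifman cliques in finite
structures.
\emph{Bulletin of Symbolic Logic}, 9:387--405, 2003.

\bibitem{HKN}
J.~Hubi\v{c}ka, M.~Kone\v{c}n\'y and J.~Ne\v{s}et\v{r}il.
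All those EPPA classes (strengthenings of the Herwig--Lascar theorem).
\emph{Transactions of the AMS}, 375:7601--7667, 2022.

\bibitem{JS}
T.~Januszkiewicz and J.~\'Swi\k{a}tkowski.
Simplicial nonpositive curvature.
\emph{Publications Math\'ematiques de l'IH\'ES}, 104:1--85, 2006.

\bibitem{Milnor}
J.~Milnor.
Link groups.
\emph{Annals of Mathematics}, 59:177--195, 1954.

\bibitem{MS}
J.~Monroe and D.~Sinha.
Linking of letters and the lower central series of free groups.
\emph{Communications in Algebra}, 50, 2022.

\bibitem{OttoJACM}
M.~Otto.
Highly acyclic groups, hypergraph covers, and the guarded fragment.
\emph{Journal of the ACM}, 59(1), 2012.

\bibitem{OttoAS}
M.~Otto.
Amalgamation and symmetry: from local to global consistency in the finite.
arXiv:1709.00031, 2017; version of July 2024.

\bibitem{OttoAG}
M.~Otto.
Acyclicity in finite groups and groupoids.
arXiv:1806.08664; version of February 2024.

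\bibitem{SW}
D.~Sinha and B.~Walter.
Lie coalgebras and rational homotopy theory, I: graph coalgebras.
\emph{Homology, Homotopy and Applications}, 13(2), 2011.

\end{thebibliography}

\end{document}
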